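\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[One boundary profile and one measurement point]{Determining a semilinear elliptic equation from one boundary profile and one measurement point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salo and Tzou showed that the potential in $\Delta u+qu^m=0$ is determined by the normal derivative at one boundary point, when the Dirichlet data range over an infinite dimensional ball. We prove that the small multiples of one smooth function suffice as Dirichlet data, so that the germ of one real function of one real variable determines $q$. The potentials must not vanish where the input is applied, and they must either satisfy an a priori bound or have one sign. The result holds on any compact connected Riemannian manifold with boundary, for all dimensions $n\geq2$ and integers $m\geq2$ other than $n=m=2$.
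\end{abstract}

\maketitle

\section{Introduction}

This article asks how few measurements are needed to determine the potential in a semilinear elliptic equation. Uniqueness from the nonlinear Dirichlet-to-Neumann map (DN map) was obtained by higher order linearization in \cite{FO,LLLS1}, and for partial data in \cite{KU,LLLS2}. Salo and Tzou \cite{ST} then reduced the output of each experiment to one number, namely the normal derivative at a fixed point or its integral against a fixed measure.

Their theorem was extended to unbounded potentials in \cite{Nu}, and to a biharmonic equation with an unknown analytic linear potential in \cite{FLLZ}. The density theorem in \cite{CFKU}, which builds on \cite{OAI}, removes the geometric assumptions from its version on manifolds. In all these theorems the input ranges over an infinite dimensional set. A one-parameter family of inputs and a point measurement are used in \cite{KLWZ}, but for a nonlinearity that does not depend on $x$. In \cite{Rand} the input is one random function and the output is a Neumann trace.

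We show that the input and the output can both be reduced to one number. Let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary. Throughout, $n,m\geq2$ are integers with $(n,m)\neq(2,2)$, and $0<\alpha<1$. We denote by $\cC$ the real valued functions of class $C^\alpha$ if $m\geq3$, and of class $C^{3,\alpha}$ if $m=2$, up to the boundary. For $q\in\cC$ and small $f\in C^{2,\alpha}(\p\Omega)$, the problem
\begin{equation}\label{eq}
\left\{\begin{array}{rl}
\Delta u+q(x)u^m=0&\text{in }\Omega,\\[2pt]
u=f&\text{on }\p\Omega
\end{array}\right.
\end{equation}
has a unique small solution, which depends holomorphically on $f$ by the implicit function theorem. The DN map is $\Lambda_q(f)=\p_\nu u|_{\p\Omega}$. By a measure we mean a finite real Borel measure.

\begin{thm}\label{thm1}
Let $\Gamma\subset\p\Omega$ be open, $y_0\in\Gamma$ and $R>1$. Let $\mu\not\equiv0$ be a measure on $\p\Omega$ whose support contains no neighborhood of $y_0$ in $\p\Omega$. There is a function $f\in C_c^\infty(\Gamma)$ with the following property. If $q_1,q_2\in\cC$ satisfy $\|q_j\|_{C^\alpha}\leq R|q_j(y_0)|$ and
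\begin{equation}\label{data}
\int_{\p\Omega}\Lambda_{q_1}(tf)\,d\mu=\int_{\p\Omega}\Lambda_{q_2}(tf)\,d\mu\qquad\text{for all small }t>0,
\end{equation}
then $q_1=q_2$ in $\Omega$. In particular one may take $\mu=\delta_{x_0}$ with any $x_0\in\p\Omega$, and then $q$ is determined by the germ at $t=0$ of the function
\[
t\mapsto\Lambda_q(tf)(x_0).
\]
\end{thm}

The data in \eqref{data} are those of \cite[Theorem 1.1]{ST} restricted to a line. By analyticity, any sequence of amplitudes $t_k\downarrow0$ is enough. Finitely many scalar measurements are never enough, since the class of potentials contains balls of every finite dimension and a ball in $\R^{k+1}$ has no continuous injection into $\R^k$. Nor can $f$ be arbitrary: a reflection preserving $\Omega$, $y_0$, $f$ and $\mu$ preserves the data.

Theorem \ref{thm1} will be proved on Riemannian manifolds, with $\Delta$ in \eqref{eq} replaced by $\Delta_g$. For potentials of one sign no a priori bound is needed, a generic profile works, and the measure may be unknown.

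\begin{thm}\label{thm2}
Let $(M,g)$ be a smooth compact connected Riemannian $n$-manifold with boundary, and let $D\subset\p M$ be a closed coordinate ball. Equip
\[
X=\{f\in C^\infty(\p M):f\geq0,\ \supp f\subset D\}
\]
with the $C^\infty$ topology. The following holds for all $f$ in a dense $G_\delta$ subset of $X$. Let $q_1,q_2\in\cC$ be both nonpositive or both nonnegative, with no zeros on $D$, and let $\mu_1,\mu_2$ be nonzero measures on $\p M$ with supports disjoint from $D$. If
\[
\int_{\p M}\Lambda_{q_1}(tf)\,d\mu_1=\int_{\p M}\Lambda_{q_2}(tf)\,d\mu_2\qquad\text{for all small }t>0,
\]
then $q_1=q_2$ and $\mu_1=\mu_2$.
\end{thm}

One would like a single profile that works for all $q\in C^\alpha$, under exactly the assumptions of \cite[Theorem 1.1]{ST}. We neither prove nor disprove this. In particular we do not treat potentials that vanish near $\Gamma$. Remark \ref{rmk} explains where the additional assumptions are used.

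Write $\Delta u=pu^m$, where we may arrange that $p>0$ on $\supp f$. We continue the data analytically to all $t>0$ and use a profile of the form
\[
f=f_0+\eps_1h_1+\eps_2h_2+\cdots,\qquad 1\gg\eps_1\gg\eps_2\gg\cdots.
\]
When $t\sim1/\eps_k$ the later terms are negligible. The earlier terms are huge, but their effect has saturated because of the Keller--Osserman bound \cite{Ke,Os}. Thus the amplitude plays the role of time, and the pieces $h_k$ are switched on one after another. (For evolution equations the idea of placing infinitely many experiments in one input is known, see e.g.\ \cite{HLO}.) A piece can never be switched off. However, boundary points are removable singularities \cite{GV}, so a piece with small support has a small effect even when saturated. This lets us take difference quotients at a saturated solution. Together with boundary determination in the spirit of \cite{SU}, which was used for point measurements in \cite{FLLZ}, they yield the local DN map of the linearized equation. Compactness and Baire's theorem then produce $f$.

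The linearized potential blows up on the saturated part of the boundary. We therefore need the following consequence of the local uniqueness theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}, which is derived in the appendix. This is the only place where the proofs rely on that preprint. Here $d$ is the distance to $\p M$ and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta_g$.

\begin{thm}\label{thm3}
Let $A\subset\p M$ be closed, and let $S\subset\p M\setminus A$ be open and nonempty. Let $V_1,V_2\in C(M\setminus A)$ satisfy $-\lambda_1/2\leq V_j\leq Cd^{-2}$. If
\[
\int_M(V_1-V_2)v_1v_2=0
\]
for all solutions $v_j\in H^1(M)$ of $(-\Delta_g+V_j)v_j=0$ with $v_j|_{\p M}\in C_c^\infty(S)$, then $V_1=V_2$.
\end{thm}

\section{Proof of Theorem \ref{thm1}}

We work with $(M,g)$, $D$ and $X$ as in Theorem \ref{thm2}, which includes the case $M=\overline\Omega$. We write $\Delta=\Delta_g$ and $\p_d=-\p_\nu$. Distances $|x-y|$ and balls are taken in a fixed extension of $M$, and integrals over $M$ are with respect to volume. Put $a=2/(m-1)$. The condition $(n,m)\neq(2,2)$ means that
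\[
a\leq n-1.
\]

Let $\phi$ be a positive first eigenfunction, which is comparable to $d$. The Green function $G_*$ of $-\Delta-\lambda_1/2$ satisfies the standard estimates
\begin{equation}\label{green}
|\nabla_yG_*(x,y)|\leq C|x-y|^{1-n},\qquad G_*(x,y)\leq Cd(x)d(y)|x-y|^{-n}.
\end{equation}
Let $e_*\geq1$ solve $(-\Delta-\lambda_1/2)e_*=1$ with $e_*|_{\p M}=1$. Comparison with $\eps e_*$ gives the following \emph{maximum principle}. If $W\geq-\lambda_1/2$ is bounded, $\eps\geq0$, $-\Delta w+Ww\leq\eps$ in an open set and $w\leq\eps$ on its boundary, then $w\leq C\eps$ in that set.

We start with the Keller--Osserman bound and a quantitative form of the removability theorem of \cite{GV}.

\begin{lem}\label{absorb}
Let $E\subset\p M$ be closed and let $\theta>0$. Suppose that $U\in C^2(M)$ is nonnegative, vanishes on $\p M\setminus E$, and satisfies
\[
\Delta U\geq-\tfrac{\lambda_1}{2}U\ \text{ in }M,\qquad \Delta U\geq\theta U^m\ \text{ where }\dist(\cdot,E)<\theta.
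\]
Then, with constants depending on $\theta$ but not on $U$ or $E$:
\begin{enumerate}
\item[(a)] $U\leq C\dist(\cdot,E)^{-a}$.
\item[(b)] For any $\eps>0$ there are $L,r_0>0$ such that if $E\subset B(z,r)$ with $z\in\p M$ and $r<r_0$, then $U(x)\leq\eps|x-z|^{-a}$ for $|x-z|\geq Lr$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\rho=\dist(x,E)$ is small, then $C\rho^a(\rho^2-|\cdot-x|^2)^{-a}$ is a supersolution of $\Delta U=\theta U^m$ in $B(x,\rho)$. This gives (a) near $E$, and the maximum principle gives it elsewhere.

For (b), let $\eta_\rho$ be a standard cutoff that vanishes on $B(z,\rho)$ and equals $1$ outside $B(z,2\rho)$. Let $A_\rho$ be the part of $M$ between these two spheres. By Green's formula and (a),
\[
\int_M\eta_{2r}\phi\,(\Delta+\lambda_1)U=\int_MU(2\nabla\eta_{2r}\cdot\nabla\phi+\phi\Delta\eta_{2r})\leq Cr^{n-1-a}.
\]
The integrand on the left is nonnegative. Fix a large integer $J$ and let $r$ be small. For one of the radii $\rho=2^kr$, $2\leq k\leq J+1$, we must have
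\[
\int_{A_\rho}U^md\leq CJ^{-1}r^{n-1-a}\leq CJ^{-1}\rho^{n-1-a}.
\]
Use (a) where $d\leq s\rho$ and H\"older's inequality where $d>s\rho$. Since $am=a+2$, this gives $\int_{A_\rho}U\leq C\kappa\rho^{n-a}$ with $\kappa=s+(sJ)^{-1/m}$. Now represent $\eta_\rho U$ by $G_*$. For $|x-z|\geq4\rho$ we get from \eqref{green} that
\[
U(x)\leq\int_MU\bigl(2\nabla\eta_\rho\cdot\nabla G_*(x,\cdot)+G_*(x,\cdot)\Delta\eta_\rho\bigr)\leq\frac{C\kappa\rho^{n-1-a}}{|x-z|^{n-1}}\leq\frac{C\kappa}{|x-z|^{a}}.
\]
Take $s$ small, then $J$ large, and put $L=2^{J+3}$.
\end{proof}

We call $p\in\cC$ \emph{admissible} if $p>0$ on $D$ and if for every $h\in X$ there is $u_h\in C^{2,\alpha}(M)$ with
\begin{equation}\label{adm}
\Delta u_h=pu_h^m,\qquad u_h|_{\p M}=h,\qquad u_h\geq0,\qquad mpu_h^{m-1}\geq-\lambda_1/4.
\end{equation}
A \emph{model} is a pair $\pi=(p,\mu)$, where $p$ is admissible and $\mu$ is a nonzero measure on $\p M$ with support disjoint from $D$. We put
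\[
F_\pi(h)=\int_{\p M}\p_du_h\,d\mu.
\]
Both main theorems will follow from the next statement.

\begin{prop}\label{main}
For all $f$ in a dense $G_\delta$ subset of $X$, two models satisfying $F_{\pi_1}(tf)=F_{\pi_2}(tf)$ for all small $t>0$ are equal.
\end{prop}

For $\theta>0$ let $\cP=\cP_\theta$ be the set of models such that
\begin{gather*}
\|p\|_{\cC}\leq\theta^{-1},\qquad p\geq\theta\ \text{ in }B_\theta:=\{\dist(\cdot,D)<\theta\},\\
|\mu|(\p M)\leq\theta^{-1},\qquad \supp\mu\cap B_\theta=\emptyset,\qquad\|\mu\|_{H^{-n}(\p M)}\geq\theta,
\end{gather*}
with the metric of $C(M)\times H^{-n}(\p M)$. Any two models lie in a common $\cP_{1/k}$. Until the proof of Proposition \ref{main} we keep $\theta$ fixed, and constants are uniform over $\cP$.

\begin{lem}\label{forward}
The set $\cP$ is compact, and the following hold.
\begin{enumerate}
\item[(a)] The solution $u_h$ is unique and increasing in $h$, and $|u_h-u_{h'}|\leq C\|h-h'\|_\infty$. Lemma \ref{absorb} applies to $u_{h+h'}-u_h$ with $E=\supp h'$. In particular $u_h\leq C\dist(\cdot,\supp h)^{-a}$.
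\item[(b)] The map $t\mapsto u_{tf}\in C^{2,\alpha}(M)$ is real analytic on $[0,\infty)$. For small $t$, $u_{tf}$ is the small solution of \eqref{eq} with $q=-p$ and boundary value $tf$.
\item[(c)] If $u_h,u_h'$ correspond to $p,p'$, then $|u_h-u_h'|\leq C\|p-p'\|_\infty(1+u_h+u_h')$. The function $F_\pi(h)$ is continuous on $\cP\times X$, and it is equicontinuous in $\pi$ as $h$ ranges over $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $U=\tilde u-u$ of two solutions as in \eqref{adm} satisfies
\begin{equation}\label{diff}
-\Delta U+WU=0,\qquad W=p\sum_{i=0}^{m-1}u^i\tilde u^{m-1-i}\geq-\lambda_1/4.
\end{equation}
If $U\geq0$, then also $W\geq\theta U^{m-1}$ in $B_\theta$. This and the maximum principle give (a). By elliptic estimates $h\mapsto u_h$ is continuous into $C^{2,\alpha}(M)$. The linearized operator is invertible by \eqref{adm}, so the analytic implicit function theorem gives (b). For fixed $h$ the solutions are bounded in $C^{2,\alpha}(M)$ uniformly over $\cP$. Thus \eqref{adm} passes to limits in $p$, and $\cP$ is compact.

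In (c) we may assume that $\eps=\|p-p'\|_\infty$ is small. Choose $\kappa=1+C\eps$ so that $\kappa^{m-1}p'\geq p$ in $B_\theta$. Since $u_h$ is uniformly bounded outside $B_\theta$, the function $w=u_h'-\kappa u_h$ satisfies
\[
-\Delta w+Ww=\kappa u_h^m(p-\kappa^{m-1}p')\leq C\eps
\]
with some $W\geq-\lambda_1/2$. Hence $w\leq C\eps$. Exchanging $p$ and $p'$ proves the inequality, and elliptic estimates away from $D$ give the claims about $F_\pi$.
\end{proof}

For $f\in X\setminus\{0\}$ we define the \emph{saturated solution} and its measurement by
\[
u^f=\lim_{t\to\infty}u_{tf},\qquad F^f=\int_{\p M}\p_du^f\,d\mu.
\]
The limit is increasing, exists in $C^1_{\rm loc}(M\setminus\supp f)$, and is positive in the interior. By monotonicity $u^f=u^{f'}$ whenever $C^{-1}f\leq f'\leq Cf$. Points of $\Gamma_f=D^\circ\setminus\supp f$ are called \emph{free}.

The potential $V=mp(u^f)^{m-1}$ satisfies $-\lambda_1/4\leq V\leq Cd^{-2}$. By Hardy's inequality $-\Delta+V:H^1_0\to H^{-1}$ is an isomorphism. Its Green function $G$ is symmetric, and $0<G\leq G_*$. For distinct $y,z\in\p M\setminus\supp f$ put
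\[
P(x,z)=\p_dG(x,\cdot)(z),\quad K(y,z)=\p_dP(\cdot,z)(y),\quad\Psi=\int_{\p M}P(\cdot,z)\,d\mu(z).
\]
Then $0<P(x,z)\leq Cd(x)|x-z|^{-n}$ by Hopf's lemma and \eqref{green}. As in \cite[Lemma 2.1]{ST}, it follows that $P(\cdot,z)$ and $\Psi$ are bounded in $L^s(M)$ for $s<n/(n-1)$. The function $\Psi$ determines $\mu$, because
\begin{equation}\label{mu}
\int_M\Psi\,(-\Delta+V)w=\int_{\p M}\p_dw\,d\mu
\end{equation}
for smooth $w$ vanishing on $\p M$ and near $D$. For two such potentials $V,V'$, taking normal derivatives in the resolvent identity gives
\begin{equation}\label{res}
K'(y,z)-K(y,z)=\int_M(V-V')P(\cdot,y)P'(\cdot,z).
\end{equation}

At distinct free points $y,z$ we will use $K^f=K$ and the quantities
\[
N^f(y)=\p_du^f(y),\qquad\psi^f(y)=\p_d\Psi(y),\qquad Q^f(y,z)=\int_M\sigma P(\cdot,y)P(\cdot,z),
\]
where $\sigma=m(m-1)p(u^f)^{m-2}\Psi$. Hopf's lemma gives $N^f>0$. By unique continuation and \eqref{mu}, $\psi^f$ is nonzero on a dense subset of $\Gamma_f$.

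\begin{lem}\label{cont}
Let $\pi_i\to\pi$ in $\cP$, and let the supports of $h_i\in X$ shrink to a finite, possibly empty, set $Y\subset\Gamma_f$. Then $F,N,\psi,K,Q$ computed for $(\pi_i,f+h_i)$ converge to those computed for $(\pi,f)$. The convergence is locally uniform at distinct points of $\Gamma_f\setminus Y$, and the limits are continuous there.
\end{lem}

\begin{proof}
Add the parts of $th_i$ near the points of $Y$ to $tf$ one at a time, apply Lemma \ref{absorb}(b) to each difference, and let $t\to\infty$. Together with Lemma \ref{forward}(c) this shows that the saturated solutions converge locally uniformly in $M\setminus(\supp f\cup Y)$, and hence locally in $C^1$. For $w\in H^1_0$, Hardy's inequality and dominated convergence give
\[
\|(V_i-V)w\|_{H^{-1}}\leq C\|d(V_i-V)w\|_{L^2}\to0.
\]
Thus the inverses converge strongly. By \eqref{green} and elliptic estimates in each variable, $P$, $K$, $\Psi$ and $\psi$ converge locally uniformly away from their singularities.

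The integrands defining $Q$ converge pointwise. Near $\supp f\cup Y$ they are bounded, since there $|\sigma|\leq Cd^{-2}$ and $P(\cdot,y)P(\cdot,z)\leq Cd^2$. Elsewhere they are bounded in $L^s$ for some $s>1$. So the integrals converge. The same argument applies when $y$ and $z$ run through convergent sequences.
\end{proof}

The next lemma says that saturating a small ball acts, to first order, like a point source. We will not need to know its strength $c_r$.

\begin{lem}\label{point}
Let $y,z\in\Gamma_f$ be distinct. Let $h_r\in X$ be supported in $B(z,r)$, with $h_r\leq1$ and $h_r=1$ on $B(z,r/2)\cap\p M$. There are numbers $c_r=c_r(\pi)\geq cr^{n-1}$, where $c>0$, such that
\begin{align}
F^{f+h_r}-F^f&=c_r\bigl(\psi^f(z)+o(1)\bigr),\label{dF}\\
N^{f+h_r}(y)-N^f(y)&=c_r\bigl(K^f(y,z)+o(1)\bigr),\label{dN}\\
\psi^{f+h_r}(y)-\psi^f(y)&=c_r\bigl(-Q^f(y,z)+o(1)\bigr)\label{dpsi}
\end{align}
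as $r\to0$, uniformly on $\cP$.
\end{lem}

\begin{proof}
By compactness and Lemma \ref{cont}, it is enough to argue along a sequence $r\to0$ with convergent models. Primes will refer to $f+h_r$. Put $U=u'-u^f$. This is the limit of $U_t=u_{t(f+h_r)}-u_{tf}$ and it solves \eqref{diff}, where $W\to V$ locally uniformly away from $\supp f\cup\{z\}$. Fix an interior point $x_*$ near $z$ and define $c_r=U(x_*)/P(x_*,z)$.

For $t\geq1$ we have $U_t\geq u_{tf+h_r}-u_{tf}$. The last function is bounded, nonnegative and equal to $h_r$ on $\p M$. The potential in its equation \eqref{diff} is therefore bounded in a fixed smooth subdomain containing $x_*$ whose boundary agrees with $\p M$ near $z$. Comparison with the Poisson integral for $-\Delta+C$ in this subdomain gives $c_r\geq cr^{n-1}$.

Let $\delta>0$ be small and fixed. On $\p B(z,\delta)$ we have $U\leq C_\delta c_r$ for small $r$, by Harnack's inequality and the Carleson estimate \cite{CFMS}. (A bounded potential is removed locally by dividing by a positive solution.) The maximum principle for $U_t$ then gives
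\begin{equation}\label{outer}
U\leq C_\delta c_r\quad\text{in }M\setminus B(z,\delta).
\end{equation}
Caccioppoli's inequality for $U_t$ shows that $\chi U/c_r$ is bounded in $H^1_0$ for every smooth $\chi$ vanishing near $z$. Hence any subsequential limit $U_\infty\geq0$ of $U/c_r$ solves $(-\Delta+V)U_\infty=0$ and has $\chi U_\infty\in H^1_0$. The function $P(\cdot,z)$ has the same properties. Since $V$ is bounded near $z$, the uniqueness of kernel functions \cite{CFMS} shows that $U_\infty-c'P(\cdot,z)$ is bounded near $z$ for some $c'$. This difference is then a solution in $H^1_0$, so it vanishes, and evaluation at $x_*$ gives $c'=1$. Thus
\[
U/c_r\to P(\cdot,z)\quad\text{in }C^1_{\rm loc}\bigl(M\setminus(\supp f\cup\{z\})\bigr),
\]
which proves \eqref{dF} and \eqref{dN}.

For \eqref{dpsi} we need a weighted estimate. Take boundary normal coordinates centered at $z$ in which the metric is Euclidean at $z$, and let $\rho$ be the Euclidean norm in these coordinates. Since $\p_d\rho=d/\rho$ and the tangential derivatives of $\phi$ are $O(d)$, the function $\zeta=\phi\rho^a$ satisfies
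\[
\Delta\zeta=\bigl(a(a+n)+O(\rho)\bigr)\phi\rho^{a-2}.
\]
Near $z$ we have $W\leq C(1+U)^{m-1}$. By Lemma \ref{absorb}(b) we can fix $L$ large and $\delta_0$ small so that $(\Delta-W)\zeta\geq c\,d\rho^{a-2}$ for $Lr\leq\rho\leq2\delta_0$. Test \eqref{diff} with $\eta\zeta$, where $\eta$ is a standard cutoff supported in this region and equal to $1$ for $2Lr\leq\rho\leq\delta_0$. The terms with derivatives of $\eta$ are $O(r^{-a}r^{a-1}r^n)$ on the inner annulus by Lemma \ref{absorb}(a), and $O(c_r)$ on the outer one by \eqref{outer}. Therefore
\begin{equation}\label{weighted}
\int_{2Lr<\rho<\delta_0}Ud\rho^{a-2}\leq Cr^{n-1}+Cc_r\leq Cc_r.
\end{equation}

Now \eqref{res} gives
\[
\psi'(y)-\psi^f(y)=-\int_M(V'-V)\Psi'P(\cdot,y),\qquad|V'-V|\leq CU(u')^{m-2}.
\]
Near $z$ and near $\supp f$ we have $|\Psi'|P(\cdot,y)\leq Cd^2$. The set $\rho<2Lr$ contributes $O(r^n)=o(c_r)$, since $|V'-V|\leq Cd^{-2}$. For $2Lr<\rho<\delta$ we have $(u')^{m-2}\leq C\rho^{a-2}$, so this set contributes at most $C\delta c_r$ by \eqref{weighted}. On the rest of $M$ the integrand divided by $c_r$ converges pointwise to $\sigma P(\cdot,y)P(\cdot,z)$, and by \eqref{outer} it is bounded in $L^s$ for some $s>1$. Letting $r\to0$ and then $\delta\to0$ proves \eqref{dpsi}.
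\end{proof}

Next we show that these quantities separate models. Put $T^f=\beta N^f+\gamma$ on $\Gamma_f$, where
\[
(\beta,\gamma)=\bigl(p^{1/(m-2)},0\bigr)\ \text{ if }m\geq3,\qquad(\beta,\gamma)=\Bigl(1,-\frac{\p_d^3p}{4p^2}\Bigr)\ \text{ if }m=2.
\]
Note that $\beta$ and $\gamma$ do not depend on $f$. Given a pair of models, we write $[O]=O(\pi_1)-O(\pi_2)$ for any quantity $O$.

\begin{lem}\label{separate}
Let $S\subset\Gamma_f$ be open and nonempty. Suppose that $[\psi^f(y)]=0$ and $[\psi^f(z)Q^f(y,z)]=0$ for all distinct $y,z\in S$.
\begin{enumerate}
\item[(a)] Then $[T^f]=0$ on $S$.
\item[(b)] If also $[\psi^f(z)\beta(y)K^f(y,z)]=0$ for all distinct $y,z\in S$, then $\pi_1=\pi_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $f$ from the notation. The common factor $\psi(z)$ is nonzero on a dense set and may be cancelled. Thus $[Q]=0$, and Fubini's theorem gives
\begin{equation}\label{quad}
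\int_M\sigma_1|v_1|^2=\int_M\sigma_2|v_2|^2
\end{equation}
whenever $v_j\in H^1$ solve $(-\Delta+V_j)v_j=0$ with the same trace in $C_c^\infty(S)$.

In boundary normal coordinates $(y,d)$ take the trace $\chi(y)e^{i\omega y\cdot\xi}$, where $\chi$ is a real cutoff, $\xi\neq0$ and $\omega\to\infty$. Put $b(y)=|\xi|_{g(y,0)}$. The usual boundary layer expansion gives a function with this trace, supported near $\supp\chi$, of the form
\[
v=e^{i\omega y\cdot\xi-\omega bd}\Bigl(\chi+\sum_{k=1}^J\omega^{-k}R_k(y,\omega d)\Bigr)\quad\text{for small }d.
\]
The $R_k$ are polynomials in their last variable, found by solving ordinary differential equations in it, and $\Delta v=O(\omega^{-2m})$ when $J$ is large. If $\varphi=\varphi_0(y)d^k+o(d^k)$, then
\begin{equation}\label{lap}
\omega^{k+1}\int_M\varphi|v|^2\to k!\int_S\chi^2\varphi_0\,(2b)^{-k-1}\,dS.
\end{equation}

Write $v_j=v+w_j$ with $w_j\in H^1_0$. Near $\supp\chi$ both $V_j$ and $\sigma_j$ are $O(d^{m-1})$. Since $\|d^mv\|_{L^2}=O(\omega^{-m-1/2})$, Hardy's inequality gives $\|w_j\|_{H^1}=O(\omega^{-m-1/2})$. Moreover
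\begin{equation}\label{form}
\int_M|\sigma_j||w|^2\leq C\|w\|_{H^1}^2
\end{equation}
for $w\in H^1_0$ solving the homogeneous equation in a fixed neighborhood of $\supp\mu_j$. Indeed, near $\supp\mu_j$ we have $\sigma_j\in L^1$ and $|w|\leq C\|w\|_{H^1}$, and elsewhere $|\sigma_j|\leq Cd^{-2}$. Estimating the cross terms in \eqref{quad} by Hardy's inequality, we obtain
\begin{equation}\label{lead}
\int_M[\sigma]|v|^2=O(\omega^{-2m-1}).
\end{equation}
By \eqref{lap} with $k=m-1$, and since $\chi$ is arbitrary,
\begin{equation}\label{pN}
[pN^{m-2}]=0\quad\text{on }S.
\end{equation}
This is (a) when $m\geq3$.

Let $m=2$, so that $p_1=p_2=p$ on $S$. Write $V_j=\ell_jd+O(d^2)$, where $\ell_j=2pN_j$. The functions $\Psi_j$ are $C^5$ near $S$, have the same Cauchy data there and solve $\Delta\Psi_j=V_j\Psi_j$. Hence $[\Psi]=\frac1{12}[\ell]\psi d^4+O(d^5)$. Using \eqref{lead} and \eqref{lap} with $k=2,3$ we find that $[p]=\kappa d^3+o(d^3)$, where $\kappa=[\p_d^3p]/6$. The function $E(s)=\bigl(\frac{s^2}{4b}+\frac{s}{4b^2}\bigr)e^{-bs}$ solves $-E''+b^2E=se^{-bs}$ with $E(0)=0$. Put
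\[
w_j^0=-\omega^{-3}\ell_j\chi e^{i\omega y\cdot\xi}E(\omega d),
\]
cut off at a fixed small value of $d$. Then $(-\Delta+V_j)(w_j-w_j^0)=O(\omega^{-2}e^{-c\omega d}+\omega^{-4})$, and so $\|w_j-w_j^0\|_{H^1}=O(\omega^{-7/2})$. In view of \eqref{form},
\[
\int_M\sigma_j|v_j|^2=\int_M\sigma_j|v|^2+2\,\mathrm{Re}\int_M\sigma_jw_j^0\,\overline v+O(\omega^{-6}).
\]
We have $\int_0^\infty s^4e^{-2bs}\,ds=\frac34b^{-5}$ and $\int_0^\infty sE(s)e^{-bs}\,ds=\frac5{32}b^{-5}$. The coefficient of $\omega^{-5}$ in \eqref{quad} therefore gives
\[
\tfrac34\bigl(\kappa+\tfrac1{12}p[\ell]\bigr)-\tfrac5{16}p[\ell]=0.
\]
This says that $[\p_d^3p]=4p^2[N]$, which is (a).

For (b) we have $\beta_1(y)K_1(y,z)=\beta_2(y)K_2(y,z)$. Let $K_0$ be the kernel for the zero potential. By \eqref{res} and Fubini's theorem, $K_j-K_0$ is locally integrable on $S\times S$. On the other hand $K_0(y,z)$ is comparable to $|y-z|^{-n}$ near the diagonal, which is not integrable. Hence $\beta_1=\beta_2$ and $K_1=K_2$. Integrating \eqref{res} against two test functions gives the hypothesis of Theorem \ref{thm3}, so $V_1=V_2=V$.

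It follows that $[pN^{m-1}]=0$ on $S$, and \eqref{pN} gives $N_1=N_2$. The two saturated solutions solve $\Delta u=Vu/m$ and have the same Cauchy data on $S$. They are therefore equal, and since they are positive, $p_1=p_2$. Unique continuation also gives $\Psi_1=\Psi_2$, and then $\mu_1=\mu_2$ by \eqref{mu}.
\end{proof}

It remains to read these quantities from the data. Define
\[
Z(f)=\{(\pi_1,\pi_2)\in\cP^2:F_{\pi_1}(tf)=F_{\pi_2}(tf)\text{ for all }t\geq0\}.
\]
Clearly $[F^f]=0$ on $Z(f)$. By Lemma \ref{forward} the map $f\mapsto Z(f)$ has closed graph and $\cP^2$ is compact. This gives the \emph{persistence property}: an open set that contains $Z(f)$ also contains $Z(f')$ for all $f'$ near $f$ in $X$.

An \emph{observable} is a quantity $O^f(\by)$, determined by the model and by $u^f$, that has the continuity stated in Lemma \ref{cont}. Here $\by$ is one free point or a pair of distinct free points. We call $O$ \emph{readable} if for all $f$, $\by$ and $\eps>0$ there is $h\in X$, arbitrarily small in $C^\infty$ and supported arbitrarily close to the points of $\by$, such that
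\[
|[O^f(\by)]|<\eps\quad\text{on }Z(f+h).
\]

\begin{lem}\label{finite}
Let $S\subset\Gamma_f$ and $\cU\subset\cP^2$ be open. Suppose that for each pair outside $\cU$ there are a readable $O$ and points $\by$ in $S$ with $[O^f(\by)]\neq0$. Then there are arbitrarily small $h\in X$, supported in $S$, with $Z(f+h)\subset\cU$.
\end{lem}

\begin{proof}
By compactness there are $\eps>0$, readable $O_1,\dots,O_J$ and $\by_1,\dots,\by_J$ in $S$ such that $\max_i|[O_i^f(\by_i)]|>\eps$ outside $\cU$. After moving the points slightly, we may assume that no two $\by_i$ share a point.

We show by induction on $J$ that all the inequalities $|[O_i^f(\by_i)]|<\eps$ can be arranged on $Z(f+h)$. Choose a small $h_1$ giving the first one. By continuity of observables, its support can be taken so close to $\by_1$ that the other points remain free and $|O_i^{f+h_1}(\by_i)-O_i^f(\by_i)|<\eps/4$ on $\cP$ for $i\geq2$. Now apply the induction hypothesis to $f+h_1$ and $\eps/2$, with an increment so small that the first inequality persists.
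\end{proof}

\begin{lem}\label{read}
\begin{enumerate}
\item[(a)] The observable $\psi$ is readable.
\item[(b)] Let $O(y)$ be readable, and let $\dot O(y,z)$ be an observable such that, in the setting of Lemma \ref{point}, one always has
\begin{equation}\label{dO}
O^{f+h_r}(y)-O^f(y)=c_r\bigl(\dot O^f(y,z)+o(1)\bigr).
\end{equation}
Then $\psi(z)\dot O(y,z)$ is readable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $h\in X$ with $\int h\,dS=1$, supported so close to $y$ that $|\int\psi^fh\,dS-\psi^f(y)|<\eps$ on $\cP$. For $s>0$ let $u(s)$ and $\Phi(s)$ be the limits of $u_{tf+sh}$ and $F_\pi(tf+sh)$ as $t\to\infty$. The second limit is uniform on $\cP$ by equicontinuity.

The functions $(u(2s)-u(s))/s$ have trace $h$ and are bounded in $L^\infty$ and $H^1$, by the maximum principle and the energy estimate at finite $t$. They solve \eqref{diff}, where $W\to V$ locally uniformly in $M\setminus\supp f$ as $s\to0$. Hence they converge to $\int P(\cdot,z)h(z)\,dS(z)$, in $C^1$ away from $D$. This also holds along convergent sequences of models. We can thus fix $s$ so that
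\[
\Bigl|\frac{\Phi(2s)-\Phi(s)}{s}-\psi^f(y)\Bigr|<2\eps\quad\text{on }\cP.
\]
On $Z(f+\delta h)$ the data agree at $t=s/\delta$ and at $t=2s/\delta$. For all small $\delta$ this gives $|[\Phi(s)]|+|[\Phi(2s)]|<s\eps$, and so $|[\psi^f(y)]|<5\eps$.

(b) Fix $r$ so small that the $o(1)$ terms in \eqref{dF} and \eqref{dO} are less than $\eps$ in absolute value. Put $\eta=\eps\min(1,\inf_{\cP}c_r)>0$. Choose $y'\neq y$ so close to $y$ that $|O^f(y')-O^f(y)|<\eta$ on $\cP$. We add four increments to $f$ in succession. Each inequality below is to hold on $Z$ of the current sum, and each increment is taken so small that the earlier inequalities persist.
\begin{enumerate}
\item Add $k_1$ so that $|[O^f(y')]|<\eta$. Take its support so close to $y'$ that adding $k_1$ to the superscript changes each of $F^f$, $\psi^f(z)$, $F^{f+h_r}$ and $O^{f+h_r}(y)$ by less than $\eta$. We also have $|[F^{f+k_1}]|=0<\eta$.
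\item Add $k_2$, supported in $B(z,r/2)$, so that $|[\psi^{f+k_1}(z)]|<\eta$.
\item Add a small positive multiple $k_3$ of $h_r$. The sum is now comparable to $f'=f+k_1+h_r$, so it has the saturated solution $u^{f'}$. Thus $|[F^{f'}]|=0<\eta$.
\item Add $k_4$, supported near $y$, so that $|[O^{f'}(y)]|<\eta$.
\end{enumerate}
On $Z(f+k_1+\dots+k_4)$ the five numbers
\[
[F^f],\quad[F^{f+h_r}],\quad[O^f(y)],\quad[O^{f+h_r}(y)],\quad[\psi^f(z)]
\]
are then less than $3\eta$ in absolute value. Take a pair in this set. By symmetry we may assume that $\tau=c_r(\pi_2)/c_r(\pi_1)\leq1$. Write $\psi_j$ and $\dot O_j$ for the values of $\psi^f(z)$ and $\dot O^f(y,z)$, which are bounded on $\cP$. Dividing \eqref{dF} and \eqref{dO} by $c_r(\pi_1)$ gives
\[
|\psi_1-\tau\psi_2|\leq8\eps,\qquad|\dot O_1-\tau\dot O_2|\leq8\eps,\qquad|\psi_1-\psi_2|\leq3\eps.
\]
Hence $|(1-\tau)\psi_2|\leq11\eps$, and
\[
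\psi_1\dot O_1=\tau\psi_2\dot O_2+O(\eps)=\psi_2\dot O_2+O(\eps)
\]
with constants independent of $r$ and $\eps$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{read} and \eqref{dpsi}, both $\psi$ and $\psi(z)Q(y,z)$ are readable. Apply Lemma \ref{finite} with $S$ a small neighborhood of $y$ and $\cU=\{|[T^f(y)]|<\eps\}$. Its hypothesis holds by Lemma \ref{separate}(a), so $T$ is readable. Now \eqref{dN} and Lemma \ref{read}(b) show that $\psi(z)\beta(y)K(y,z)$ is readable.

For positive integers $k,l$ take $\cP=\cP_{1/k}$, let $\cU$ be the set of pairs at distance less than $1/l$, and put $X_{k,l}=\{f\in X:Z(f)\subset\cU\}$. This set is open by persistence. By Lemmas \ref{separate}(b) and \ref{finite}, its closure contains every $f\neq0$ that has a free point. Such $f$ are dense in $X$, because elements of $X$ vanish to infinite order on $\p D$ and can be cut off near $\p D$. Since $X$ is completely metrizable, the intersection of all $X_{k,l}$ is a dense $G_\delta$ set.

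Let $f$ lie in this intersection, and suppose that the data of $\pi_1,\pi_2\in\cP_{1/k}$ agree for small $t$. By Lemma \ref{forward}(b) they agree for all $t\geq0$. The distance between $\pi_1$ and $\pi_2$ is therefore less than $1/l$ for every $l$.
\end{proof}

We also record how to change the sign of the potential. If $\varsigma\in\mathbb C$ satisfies $\varsigma^{m-1}=-1$, then
\begin{equation}\label{flip}
\Lambda_{-q}(tf)=\varsigma^{-1}\Lambda_q(\varsigma tf)
\end{equation}
for small complex $t$. The data are holomorphic in $t$, so if they agree for $q_1,q_2$, then they agree for $-q_1,-q_2$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $P_0$ be the Poisson kernel of $\Delta$ and put $\Psi_0=\int P_0(\cdot,z)\,d\mu(z)$. By unique continuation there are points $y_1\in\Gamma\setminus\supp\mu$, arbitrarily close to $y_0$, with $\p_d\Psi_0(y_1)\neq0$. After replacing $\mu$ by $-\mu$ if necessary, we can therefore fix a ball $B=B(y_1,\rho_0)$, disjoint from $\supp\mu$, in which
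\[
\Psi_0\geq cd,\qquad q/q(y_0)\geq1/2
\]
for every $q\not\equiv0$ with $\|q\|_{C^\alpha}\leq R|q(y_0)|$. We take $D\subset\Gamma\cap B(y_1,\rho_0/2)$ to be a small ball centered at $y_1$.

First we determine the sign of $q(y_0)$. Let $f\in X\setminus\{0\}$, normalized for this step by $\int f\,dS=1$, and let $v$ be its harmonic extension. As in \cite{ST}, the coefficient of $t^m$ in $\int\Lambda_q(tf)\,d\mu$ is $-\int_Mqv^m\Psi_0$. As $D$ shrinks, $v\to P_0(\cdot,y_1)$ locally uniformly away from $y_1$, uniformly in $f$. The condition $a\leq n-1$ gives $\int_{B\cap M}P_0(\cdot,y_1)^md=\infty$, while the integral of $|q/q(y_0)|v^m|\Psi_0|$ outside $B$ stays bounded. Thus, for $D$ small, $\int_Mqv^m\Psi_0$ is nonzero and has the sign of $q(y_0)$. Consequently \eqref{data} implies that either $q_1=q_2=0$, or $q_1(y_0)q_2(y_0)>0$. By \eqref{flip} we may assume that $q_j(y_0)<0$.

Next we show that $p=-q_j$ is admissible if $D$ is small. Admissibility is unchanged when $p$ is multiplied by a positive constant, so let $p(y_0)=1$. Define $\eps>0$ by $mR\eps^{m-1}=\lambda_1/4$. For $h\in X$ the problem
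\[
\Delta u=p_+u^m-p_-u\min(u,\eps)^{m-1},\qquad u|_{\p M}=h,
\]
has a solution $u\in C^{2,\alpha}(M)$ between the subsolution $0$ and the supersolution $\|h\|_\infty e_*$. Lemma \ref{absorb} applies to $u$ with $E=D$ and $\theta=\min(1,\rho_0)/2$. If $D$ is small, independently of $p$ and $h$, it gives $u\leq\eps$ outside $B$. Since $p_-=0$ in $B$, the function $u$ satisfies \eqref{adm}.

Fix such a ball $D$, and take any $f\neq0$ given by Proposition \ref{main}. Applying that proposition to the models $(-q_j,\mu)$ gives $q_1=q_2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

By \eqref{flip} we may assume that $p_j=-q_j\geq0$, and then $p_j>0$ on $D$. For $h\in X$, the constants $0$ and $\|h\|_\infty$ are a subsolution and a supersolution of $\Delta u=p_ju^m$ with boundary value $h$. The solution between them satisfies \eqref{adm}, whatever the size of $D$ or $p_j$. Hence $(p_1,\mu_1)$ and $(p_2,\mu_2)$ are models, and Proposition \ref{main} shows that they are equal. This proves Theorem \ref{thm2}.

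\begin{rmk}\label{rmk}
The assumptions that are absent from \cite[Theorem 1.1]{ST} enter as follows. Saturation requires $q\neq0$ on the support of $f$. The a priori bound, or the sign condition, lets us continue the solution to all $t>0$. The measure has to avoid $D$ so that $F^f$ is finite. For $m=2$ the $C^{3,\alpha}$ regularity is needed to define and determine $T$. Finally, when $n=m=2$ boundary points are not removable \cite{GV}, and Lemma \ref{absorb}(b) fails. We do not know whether these assumptions are necessary. The proof gives neither an explicit profile nor a stability estimate.
\end{rmk}

\appendix

\section{Proof of Theorem \ref{thm3}}

For bounded potentials the result is \cite[Corollary 1.6]{CFKU}. We use the local theorem behind it, stated here without magnetic potentials.

\begin{thm}[{\cite[Theorem 2.1(iii)]{CFKU}}]\label{local}
Let $U$ be a coordinate neighborhood of an interior point $x_*$ in a smooth Riemannian manifold of dimension $n\geq2$, and let $U_-\subset U$ be one side of a smooth hypersurface through $x_*$. Let $V_1,V_2\in L^\infty(U)$, let $b\in L^2(U)$ vanish on $U_-$, and let $G$ be a two-sided Green kernel for $-\Delta+V_1$ on $U$. Suppose that $H$ is locally $L^2$ on $(U_-\times U)\cup(U\times U_-)$ minus the diagonal, vanishes for $y\in U_-$, and satisfies on that set
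\[
(-\Delta_x+V_1(x))H=0,\qquad(-\Delta_y+V_2(y))H=b(y)G(x,y).
\]
Then $b=0$ near $x_*$.
\end{thm}

The Green kernels in \cite[Section 2]{CFKU} are restrictions to $U\times U$ of the kernel of a Dirichlet inverse $H^{-1}\to H^1_0$ on a larger manifold. They are locally bounded on $L^2$ and invert the operator on both sides on compactly supported functions. Our kernel has this form and these properties. Its potential is unbounded only near $A$, which lies away from $U$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Attach a small connected cap along a compact part of $S$, obtaining a smooth compact manifold $M'$ whose first eigenvalue exceeds $\lambda_1/2$. Extend $V_j$ by zero. By Hardy's inequality $-\Delta+V_j$ has a bounded symmetric inverse $G_j:H^{-1}(M')\to H^1_0(M')$. For test functions $\varphi,\varphi'$ in the cap,
\[
\langle(G_1-G_2)\varphi,\varphi'\rangle=\int_M(V_2-V_1)\,G_1\varphi\;G_2\varphi'=0.
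\]
Indeed, the restrictions of $G_1\varphi$ and $G_2\varphi'$ to $M$ are solutions whose traces are compactly supported in $S$. They can be approximated in $H^1(M)$ by solutions with smooth traces supported in a fixed compact subset of $S$, and the integral passes to the limit by Hardy's inequality.

Consider the largest open subset of the interior of $M'$ where $V_1=V_2$ almost everywhere, and let $\mathcal W$ be its component containing the cap. For $\varphi\in C_c^\infty(\mathcal W)$, the function $(G_1-G_2)\varphi$ solves the homogeneous equation in $\mathcal W$. Applying unique continuation, then symmetry, and then unique continuation again gives $G_1=G_2$ on $\mathcal W\times\mathcal W$.

Suppose that $\mathcal W$ is not the whole interior of $M'$. Then some small ball contained in $\mathcal W$ touches $\p\mathcal W$ at an interior point $x_*$. Let $U$ be a small neighborhood of $x_*$, and let $U_-$ be its intersection with the ball. Define $H=G_1-G_2$ for $x\in U_-$ and $H=0$ for $y\in U_-$. The two definitions agree on $U_-\times U_-$, and $H$ satisfies the hypotheses of Theorem \ref{local} with $G=G_1$ and $b=V_2-V_1$. Thus $V_1=V_2$ near $x_*$, which contradicts $x_*\in\p\mathcal W$.
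\end{proof}

\end{document}
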